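\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\wtth}{\widetilde\theta}
\newcommand{\wtTh}{\widetilde\Theta}

\begin{document}
\title{The minimum principle for Lagrangian graphs\\ via harmonic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Darvas and Rubinstein showed that the infimum in time of a top-branch subsolution of the degenerate special Lagrangian equation is a subsolution of the special Lagrangian equation. We give a short, elementary proof in which the subsolution is never regularized. We choose almost minimizing times on the boundary of a small ellipsoid, extend them harmonically, and build an explicit test function from the extension. The same argument covers the second branch, and an example shows that the principle fails below it.
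\end{abstract}

\section{Introduction}

Minimizing a convex function over one of its variables produces a convex function of the others, unless the result is identically $-\infty$. Kiselman \cite{Kiselman} found the complex counterpart of this fact: it holds for plurisubharmonic functions that do not depend on the imaginary part of the variable being eliminated.

Darvas--Rubinstein \cite[Theorem 3.1]{DR} discovered a Lagrangian counterpart. If the space-time Lagrangian angle of $u(t,x)$, $x\in\R^n$, is at least $c\ge n\pi/2$ in the weak sense, then the Lagrangian angle of
\[
v(x)=\inf_t u(t,x)
\]
is at least $c-\pi/2$ in the weak sense. From this they derived a Legendre transform formula for solutions of the degenerate special Lagrangian equation (DSL) of Rubinstein--Solomon \cite{RS}.

The proof in \cite{DR} follows Kiselman's. When $u$ is smooth and has a nondegenerate minimum in $t$, one differentiates the minimizing time and computes $\nabla^2v$. Most of the effort goes into reducing to this case. That takes sup-convolution, Alexandrov's theorem, the almost-everywhere criterion for semiconvex subsolutions, convexity of the DSL subequation, and mollification. Ross--Witt Nystr\"om \cite{RWN1} carried out the same plan for general convex subequations. They also obtained minimum principles for semiconcave subsolutions \cite{RWN2}, and from a Pr\'ekopa theorem that is itself proved by approximation \cite{RWN3}. Pidaparthy--Rubinstein \cite{PR} showed that the top two branches of the DSL have the product structure required in \cite{RWN1}, and deduced the minimum principle in both branches from the main theorem of that paper.

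The proof given here works with the upper semicontinuous function $u$ itself and uses none of these tools. Suppose a quadratic polynomial $q$ touches $v$ strictly from above and has too small an angle. On the boundary of a small ellipsoid around the contact point we choose continuously a time $h(x)$ with $u(h(x),x)<q(x)$. We extend $h$ inside as a harmonic function, in coordinates in which the ellipsoid is a ball. For large $k$, a vertical translate of
\[
q(x)+\frac k2\big(t-h(x)\big)^2
\]
then touches $u$ from above. If the shape of the ellipsoid is chosen correctly, the space-time angle of this function is too small everywhere, which is a contradiction. The only result from PDE that we need is the solvability of the classical Dirichlet problem on a ball.

Several ingredients have precedents. Lemma \ref{AngleLemma} rests on the determinant identity used in \cite[Corollary 3.9]{DR}, and it expresses the invariance of the space-time angle under shears, the key observation of \cite{PR}. Lemma \ref{PenaltyLemma} is the standard penalization device behind restriction theorems; see \cite{HLrestriction} and the proof of \cite[Proposition 2.6]{HL}. Studying a convex subequation through its supporting half-spaces is also standard, as in \cite[\S3]{RWN3}. Finally, our harmonic graphs play the part that analytic discs play in the approach of L\'arusson--Poletsky to Kiselman's principle \cite{LP}, and they are related to the harmonic interpolation of \cite{RWN3}. The contribution of this note is to combine these ideas in a single test function, so that no regularization is needed.

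Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:main} states and proves the minimum principle (Theorem \ref{mainThm}). Section \ref{sec:branches}, which is not needed for that proof, treats the remaining branches.

\section{The two subequations}
\label{sec:prelim}

The definitions below come from \cite{HL,RS} and agree with those used in \cite{DR}. Upper semicontinuous (usc) functions take values in $[-\infty,\infty)$.

\subsection{Subequations and test functions}

A \emph{subequation} is a closed, nonempty, proper subset $F$ of the space $\Sym(\R^m)$ of symmetric matrices that is stable under adding nonnegative matrices. Its dual is $\widetilde F=(-\Int F)^c$. Let $U\subset\R^m$ be open. A usc function $f$ on $U$ is \emph{subaffine} if, for $K\subset U$ compact and $\ell$ affine, $f\le\ell$ on $\partial K$ implies $f\le \ell$ on $K$. A usc function $u$ belongs to $F(U)$ if $u+w$ is subaffine for every $w\in C^2(U)$ whose Hessian lies everywhere in $\widetilde F$.

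We use the familiar viscosity form of this definition \cite[Lemma 4.6, Remark 4.9]{HL}. The proof is included for completeness.

\begin{lemma}
\label{TestLemma}
For a usc function $u$ on $U$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $u\notin F(U)$.
\item[\rm(ii)] There are $z\in U$ and a function $\psi$, of class $C^2$ near $z$, such that $u-\psi$ has a finite local maximum at $z$ and $\nabla^2\psi(z)\notin F$.
\item[\rm(iii)] There are $z\in U$ and a quadratic polynomial $q$ such that $u(z)=q(z)$, $u<q$ on a punctured neighborhood of $z$, and $\nabla^2q\notin F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). There are $w,\ell,K$ as above such that $u+w-\ell$ is nonpositive on $\partial K$ and positive somewhere in $K$. Put $\psi=\ell-w-\epsilon|\cdot|^2$. For small $\epsilon>0$ the maximum of $u-\psi$ over $K$ is attained at an interior point $z$. Since $\nabla^2\psi(z)+2\epsilon\,\Id=-\nabla^2w(z)\notin\Int F$, we have $\nabla^2\psi(z)\notin F$. This is (ii).

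Given (ii), add a constant to $\psi$ so that $\psi(z)=u(z)$. As $F$ is closed, the second order Taylor polynomial of $\psi+\epsilon|\cdot-z|^2$ at $z$ satisfies (iii) for small $\epsilon>0$.

Given (iii), we have $\nabla^2(-q)\in\widetilde F$. The function $u-q$ vanishes at $z$ and has a negative maximum on a small sphere about $z$, so it is not subaffine. This is (i).
\end{proof}

\subsection{The special Lagrangian subequation}

The lifted Lagrangian angle of a matrix $S\in\Sym(\R^n)$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $\wtth(S)=\sum_j\arctan\lambda_j$. For $|a|<n\pi/2$ it defines the subequation
\[
F_a=\{S\in\Sym(\R^n):\wtth(S)\ge a\}.
\]

\subsection{The degenerate special Lagrangian subequation}

Write points of $\R^{n+1}$ as $(t,x)$ and put $I_n=\diag(0,1,\dots,1)$. Let $A\in\Sym(\R^{n+1})$. If $\mu$ is an eigenvalue of $I_n+\ii A$ with unit eigenvector $\xi$, then $\operatorname{Re}\mu=\xi^*I_n\xi\ge0$. When $\det(I_n+\ii A)\neq0$, the lifted space-time Lagrangian angle is
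\[
\wtTh(A)=\sum_\mu\arg\mu,\qquad \arg\mu\in[-\pi/2,\pi/2],
\]
the eigenvalues being counted with multiplicity. On this set of matrices $\wtTh$ is continuous and is an argument of $\det(I_n+\ii A)$. The determinant vanishes exactly when $A=\diag(0,S)$, and then one sets $\wtTh(A)=\pi/2+\wtth(S)$. For $|c|<(n+1)\pi/2$,
\[
\calF_c=\{A\in\Sym(\R^{n+1}):\wtTh(A)\ge c\}
\]
is a subequation \cite[Theorem 5.1]{RS}.

\section{The minimum principle}
\label{sec:main}

\begin{theorem}[Darvas--Rubinstein]
\label{mainThm}
Fix $c\in[n\pi/2,(n+1)\pi/2)$, an open interval $I\subset\R$ and an open set $D\subset\R^n$. If $u\in\calF_c(I\times D)$, then
\[
v:=\inf_{t\in I}u(t,\cdot\,)\in F_{c-\pi/2}(D).
\]
\end{theorem}

Neither $I$ nor $D$ has to be bounded, and both $u$ and $v$ may take the value $-\infty$.

We begin with two facts about matrices. The first computes the angle of our test function.

\begin{lemma}
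\label{AngleLemma}
For $k>0$, a row vector $p\in\R^n$ and $S\in\Sym(\R^n)$, let
\[
A_p=\begin{pmatrix}k&kp\\ kp^T&S+kp^Tp\end{pmatrix}.
\]
Then $\wtTh(A_p)=\pi/2+\wtth(S)$.
\end{lemma}

\begin{proof}
Subtracting multiples of the first row from the others gives
\[
\det(I_n+\ii A_p)=\ii\,k\det(\Id+\ii S),
\]
which is nonzero and independent of $p$. So $p\mapsto\wtTh(A_p)$ is continuous and constant modulo $2\pi$, hence constant. Its value at $p=0$ is $\pi/2+\wtth(S)$.
\end{proof}

The second will determine the shape of the ellipsoid.

\begin{lemma}
\label{SepLemma}
Let $a\in[(n-1)\pi/2,n\pi/2)$ and $B\in\Sym(\R^n)\setminus F_a$. There is a positive definite $M\in\Sym(\R^n)$ such that $\tr(MS)>\tr(MB)$ for all $S\in F_a$.
\end{lemma}

\begin{proof}
After an orthogonal change of basis, $B$ is diagonal. Choose $s>0$ so that $B+s\,\Id=\diag(b_1,\dots,b_n)$ has angle exactly $a$. Every matrix in $F_a$ is nonnegative, since a negative eigenvalue forces $\wtth<(n-1)\pi/2$. In particular $b_i\ge0$.

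Let $S\in F_a$ have eigenvalues $\lambda_j\ge0$. Then $S_{ii}=\sum_jO_{ij}^2\lambda_j$ for an orthogonal matrix $O$. Since $\arctan$ is concave on $[0,\infty)$, Jensen's inequality and the tangent line inequality at $b_i$ give
\[
a\le\sum_j\arctan\lambda_j\le\sum_i\arctan S_{ii}\le a+\sum_i\frac{S_{ii}-b_i}{1+b_i^2}.
\]
For the diagonal matrix $M$ with $M_{ii}=1/(1+b_i^2)$, this says that $\tr(MS)\ge\tr(MB)+s\tr M$.
\end{proof}

Contact points will be produced by penalization.

\begin{lemma}
\label{PenaltyLemma}
Let $w$ be usc and $\rho\ge0$ be continuous on a compact set $K\subset\R^m$. Suppose that $w\ge0$ at some point of $\{\rho=0\}$, and $w<0$ on $\{\rho=0\}\cap\partial K$. Then, for large $k>0$, the maximum of $w-k\rho$ is finite and is attained in $\Int K$.
\end{lemma}

\begin{proof}
On the compact set $\partial K\cap\{w\ge0\}$, $w$ is bounded above and $\rho$ is bounded away from zero. Hence $w-k\rho<0$ on all of $\partial K$ for large $k$, while $\max_K(w-k\rho)\ge0$.
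\end{proof}

As a first application we get a weak form of convexity in time (compare \cite[Lemma 3.6]{DR}).

\begin{lemma}
\label{IntervalLemma}
Let $c\ge(n-1)\pi/2$, $u\in\calF_c(I\times D)$ and $y\in D$. Then the sublevel sets of $u(\,\cdot\,,y)$ are intervals.
\end{lemma}

\begin{proof}
Otherwise there are $t_1<t_0<t_2$ with $u(t_0,y)>\max\{u(t_1,y),u(t_2,y)\}$. For small $\epsilon>0$, the function $w=u-u(t_0,y)+\epsilon(t-t_0)^2$ vanishes at $(t_0,y)$ and is negative at $(t_1,y)$ and $(t_2,y)$. Apply Lemma \ref{PenaltyLemma} with $\rho=|x-y|^2$, on the product of $[t_1,t_2]$ and a small closed ball about $y$. We find $k>0$ such that $u-\psi$ has a finite local maximum, where $\psi=-\epsilon(t-t_0)^2+k|x-y|^2$. But
\[
\wtTh(\nabla^2\psi)=-\pi/2+n\arctan(2k)<(n-1)\pi/2\le c,
\]
contradicting Lemma \ref{TestLemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Put $a=c-\pi/2$. Being an infimum of usc functions, $v$ is usc. Suppose that $v\notin F_a(D)$. By Lemma \ref{TestLemma} there are $x_0\in D$ and a quadratic polynomial $q$ with Hessian $B\notin F_a$ such that $v(x_0)=q(x_0)$ and $v<q$ on a punctured neighborhood of $x_0$. Take $M$ from Lemma \ref{SepLemma}, and take $r>0$ so small that the ellipsoid
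\[
E=\{x_0+M^{1/2}y:|y|\le r\}
\]
lies in $D$ and $v<q$ on $\partial E$.

The relatively open sets $\{x\in\partial E:u(t,x)<q(x)\}$, $t\in I$, cover $\partial E$. Choose a finite subcover, indexed by $t_1,\dots,t_N$, and a continuous partition of unity $\chi_1,\dots,\chi_N$ subordinate to it. Set $h=\sum_j t_j\chi_j$. Then $h(x)$ is a convex combination of times $t_j$ at which $u(t_j,x)<q(x)$, so Lemma \ref{IntervalLemma} gives
\begin{equation}
\label{BoundaryEq}
u(h(x),x)<q(x),\qquad x\in\partial E.
\end{equation}
Extend $h$ continuously to $E$ so that it is harmonic in the variable $y$ on the ball $|y|<r$. In the variable $x$ this means that
\begin{equation}
\label{HarmonicEq}
\tr(M\nabla^2h)=0\quad\text{on }\Int E.
\end{equation}
By the maximum principle $\min_jt_j\le h\le\max_jt_j$, so $h(E)$ lies in the interior of a compact interval $J\subset I$.

Let $K=J\times E$, $w(t,x)=u(t,x)-q(x)$ and $\rho(t,x)=\frac12(t-h(x))^2$. The set $\{\rho=0\}$ is the graph of $h$. It meets $\partial K$ only over $\partial E$, and there $w<0$ by \eqref{BoundaryEq}. On the other hand,
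\[
w(h(x_0),x_0)\ge v(x_0)-q(x_0)=0.
\]
By Lemma \ref{PenaltyLemma}, for some $k>0$ the function $u-(q+k\rho)$ has a finite local maximum at a point $(t,x)\in\Int K$. By Lemma \ref{TestLemma}, the Hessian of $q+k\rho$ at this point belongs to $\calF_c$. This Hessian is the matrix $A_p$ of Lemma \ref{AngleLemma}, with
\[
p=-\nabla h(x),\qquad S=B-k\big(t-h(x)\big)\nabla^2h(x).
\]
Hence $\wtth(S)\ge c-\pi/2$, that is, $S\in F_a$. But \eqref{HarmonicEq} gives $\tr(MS)=\tr(MB)$, contradicting the choice of $M$.
\end{proof}

\section{The other branches of the DSL}
\label{sec:branches}

The statement of Theorem \ref{mainThm} makes sense for all $c\in(-(n-1)\pi/2,(n+1)\pi/2)$. We now determine when it is true. The positive half of the next result is due to Pidaparthy--Rubinstein \cite{PR}.

\begin{prop}
Let $n\ge2$ and $c\in(-(n-1)\pi/2,(n+1)\pi/2)$. The conclusion of Theorem \ref{mainThm} holds for all $I$, $D$ and $u\in\calF_c(I\times D)$ if and only if $c\ge(n-1)\pi/2$.
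\end{prop}

\begin{proof}
Put $a=c-\pi/2$. Suppose that $c\ge(n-1)\pi/2$. The only step of Section \ref{sec:main} that needs to be extended is Lemma \ref{SepLemma}. We use Yuan's result \cite[Lemma 2.1]{Yuan} that
\[
\Gamma_a=\Big\{\lambda\in\R^n:\sum_i\arctan\lambda_i\ge a\Big\}
\]
is convex for $a\ge(n-2)\pi/2$. Keep the notation from the proof of Lemma \ref{SepLemma}. The matrix $(O_{ij}^2)$ is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutation matrices. Thus $(S_{11},\dots,S_{nn})\in\Gamma_a$. Since $\Gamma_a$ lies on one side of its tangent hyperplane at $(b_1,\dots,b_n)$, we again get $\sum_i(S_{ii}-b_i)/(1+b_i^2)\ge0$, as required.

Now suppose that $c<(n-1)\pi/2$. Let $I=(-2,2)$, let $D$ be the unit ball, and let $q(x)=\frac12\tan(a/n)|x|^2$, so that $\wtth(\nabla^2q)=a$. Choose $k>1+\sup_D|q|$ with $n\arctan(2k)-\pi/2\ge c$, and set
\[
u(t,x)=\max\big\{q(x)+\sgn(t)\,x_1,\ k(1-t^2+|x|^2)\big\}.
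\]
The space-time Hessians of $q\pm x_1$ and of $k(1-t^2+|x|^2)$ lie in $\calF_c$, and near $t=0$ the second entry is the larger. So $u$ is locally a maximum of smooth subsolutions, and $u\in\calF_c(I\times D)$. We have $u\ge q-|x_1|$ and $u(\pm\sqrt3,\cdot\,)=q\pm x_1$, whence $v=q-|x_1|$. The polynomial $q-x_1^2$ touches $v$ from above at the origin and has angle less than $a$. By Lemma \ref{TestLemma}, $v\notin F_a(D)$.
\end{proof}

\end{document}
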